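\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
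\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The ranks of tilting bundles on toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that King's conjecture fails for surfaces even if line bundles are
replaced by vector bundles of any bounded rank. A collection of smooth projective
toric surfaces admits tilting bundles with indecomposable summands of bounded
rank if and only if the Picard numbers are bounded. We also compute the least
possible rank for an explicit family of toric surfaces. Every positive integer
occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface, with canonical class $K$ and
Picard number $\rho(X)$. A coherent sheaf $\cE$ on $X$ is \emph{rigid} if
$\Ext^1(\cE,\cE)=0$. A rigid vector bundle is \emph{partial tilting} if also
$\Ext^2(\cE,\cE)=0$, and \emph{tilting} if moreover it generates the derived
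category $D^b(X)$. The indecomposable summands of a tilting bundle generate the
group $K_0(X)$. Define the \emph{tilting rank} $\tau(X)$ to be the least $r$ such
that $X$ has a tilting bundle whose indecomposable summands all have rank at most
$r$.

King \cite{Ki} conjectured that every smooth complete toric variety has a tilting
bundle which is a sum of line bundles. For surfaces this says that $\tau(X)=1$.
Hille and Perling \cite{HP1} found a toric surface for which it is false, and
counterexamples in higher dimension were given in \cite{Mi} and \cite{Ef}. For
surfaces the following is known.

\begin{theorem}[\cite{HP2,HP3}]\label{hp}
Every smooth projective rational surface has a tilting bundle. A smooth
projective toric surface $X\ne\PP^2$ has $\tau(X)=1$ if and only if it is
obtained from a Hirzebruch surface by at most two rounds of blowing up torus
fixed points. In that case $\rho(X)\le 14$.
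\end{theorem}

This leaves open whether the conjecture becomes true for surfaces when summands
of rank two, or of some other fixed rank, are allowed. As far as we know, no
rational surface has been shown to have $\tau(X)>2$.

We answer this question negatively, and determine when the tilting rank stays
bounded. In Theorem \ref{main} we prove that there is an absolute constant $A$
such that every smooth projective toric surface satisfies
$$
\rho(X)\le 2^{A\,\tau(X)^3}\qquad\text{and}\qquad \tau(X)\le 2^{\rho(X)} .
$$
Thus the bound on the Picard number in Theorem \ref{hp} has an analogue in every
rank.

In section \ref{secneg} we find the exact value for a family of toric surfaces
$X_{n,b}$ of Picard number $n+2$. We show that
$$
\tau(X_{n,b})=\lceil n/4\rceil \qquad\text{for } b\ge 3n^3 ;
$$
see Theorem \ref{exact}. The lower bound also applies to many rational surfaces
which are not toric; see Theorem \ref{neg}. All our lower bounds apply in
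particular to full strong exceptional collections of vector bundles.

The proof filters a tilting bundle by its splitting type on the general fiber of
a ruling. The main point is Lemma \ref{active}. It says that along a chain of
infinitely near points, each graded piece behaves like a sum of copies of one line
bundle at all but $2r$ of the points. The length of the chain is then bounded in
terms of $r$ and the number of graded pieces. In the toric case we choose the
ruling, by lattice reduction, so that there are few graded pieces; see Lemma
\ref{flat}.

Our use of filtrations of rigid sheaves goes back to Mukai \cite{Mu}. The study
of rigid bundles through their restrictions to $(-1)$-curves follows Kuleshov and
Orlov \cite{KO}. The upper bounds come from the constructions of
\cite{HP2,HP3}. We go through these in section \ref{secext}, because we need to
count ranks.

We do not settle whether every smooth projective toric variety of dimension at
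least three has a tilting bundle of some rank. For recent progress on that
problem see \cite{Ba}.

\section{Pure rigid bundles}\label{secpure}

In this section and the next, $f:X\to\PP^1$ is a \emph{ruling}, that is, a morphism
with general fiber $\PP^1$. Let $F$ be the class of a fiber, so $K\cdot F=-2$.
For a vector bundle $\cE$, put $\mu(\cE)=c_1(\cE)/\rk\cE\in\Pic(X)\otimes\QQ$.

\begin{defn}
Let $\cE$ be a torsion-free sheaf. On the generic fiber of $f$ it splits as
$\bigoplus_d\cO(d)^{\oplus r_d}$. The integers $d$ with $r_d>0$ are the
\emph{fiber degrees} of $\cE$. We call $\cE$ \emph{pure} if it has only one fiber
degree. Let $\cE_{\ge d}\subset\cE$ be the saturated subsheaf which extends
$\bigoplus_{e\ge d}\cO(e)^{\oplus r_e}$, and put
$\cE_d=\cE_{\ge d}/\cE_{\ge d+1}$.
\end{defn}

These constructions commute with direct sums. Let $\cA$ and $\cB$ be
torsion-free. If every fiber degree of $\cA$ exceeds every fiber degree of $\cB$,
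then $\Hom(\cA,\cB)=0$. So Serre duality gives
\begin{equation}\label{ext2}
\Ext^2(\cB,\cA)=0
\end{equation}
whenever every fiber degree of $\cA$ is at least every fiber degree of $\cB$.

\begin{lemma}\label{mukai}
Let $\cE$ be a rigid vector bundle. Then each $\cE_d$ is a rigid vector bundle.
If $d<e$ are consecutive fiber degrees of $\cE$, then
$$
\dim\Ext^1(\cE_d,\cE_e)\le\dim\End(\cE_d)+\dim\End(\cE_e).
$$
\end{lemma}

\begin{proof}
We first recall Mukai's argument. Let $0\to\cA\to\cG\to\cB\to0$ be exact, with
$\cG$ rigid and $\Hom(\cA,\cB)=\Ext^2(\cB,\cA)=0$. There is a spectral sequence
converging to $\Ext^*(\cG,\cG)$ with the three columns
$$
\Ext^*(\cA,\cB),\qquad \Ext^*(\cA,\cA)\oplus\Ext^*(\cB,\cB),\qquad
\Ext^*(\cB,\cA).
$$
Its differentials go from left to right and raise the degree by one. The degree
one part of the middle column survives, so $\cA$ and $\cB$ are rigid. Also
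$\End(\cA)\oplus\End(\cB)\to\Ext^1(\cB,\cA)$ must be surjective.

By \eqref{ext2} this applies to $\cE_{\ge d}\subset\cE$, and then to
$\cE_{\ge e+1}\subset\cE_{\ge d}$. Hence $\cE_{\ge d}/\cE_{\ge e+1}$ is rigid for
all $d\le e$. One more application gives the inequality.

It remains to show that $\cG=\cE_d$ is locally free. The sheaf $\sEnd(\cG)$ is
pure of fiber degree $0$, so $H^2(\sEnd(\cG))=0$ by \eqref{ext2}. Since $\cG$ is
rigid, the local-to-global spectral sequence shows that the finite length sheaf
$\sExt^1(\cG,\cG)$ is zero. At a point where $\cG$ is not free, it has a minimal
resolution $0\to\cO^a\to\cO^b\to\cG\to0$ with $a>0$. There $\sExt^1(\cG,\cG)$ is
the cokernel of $\cG^b\to\cG^a$, which is nonzero by Nakayama's lemma. So there
is no such point.
\end{proof}

\begin{lemma}\label{balanced}
Let $\cW$ be a pure rigid bundle, and let $C\cong\PP^1$ be a component of a
fiber. Then the degrees of the line bundle summands of $\cW|_C$ differ by at
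most one. If $f$ is a $\PP^1$-bundle, then $\cW$ is a sum of copies of $L$ and
$L(-F)$ for some line bundle $L$.
\end{lemma}

\begin{proof}
We have $H^1(\sEnd\,\cW)=0$, and $H^2((\sEnd\,\cW)(-C))=0$ by \eqref{ext2}. So
$H^1(C,\sEnd\,\cW|_C)=0$, which is the first assertion. If $f$ is a
$\PP^1$-bundle, it follows that a twist of $\cW$ is trivial on every fiber. This
twist is the pullback of a rigid bundle on $\PP^1$, and the second assertion
follows.
\end{proof}

\begin{lemma}\label{descent}
Let $\cW$ be a pure rigid bundle. Let $\sigma:X\to Y$ contract a $(-1)$-curve $C$,
lying in a fiber, to a point $p$. Assume that the summands of $\cW|_C$ have degree
$0$ or $1$. For a direct summand $\cV$ of $\cW$, write
$$
\cV|_C\cong\cO^{\,u(\cV)}\oplus\cO(1)^{\,q(\cV)},\qquad
\overline\cV=(\sigma_*\cV)^{\vee\vee}.
$$
Then the following hold for all direct summands $\cV,\cV'$ of $\cW$.
\begin{enumerate}
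\item The fiber $\overline\cV(p)$ has a subspace $U_\cV$ of dimension $u(\cV)$,
with quotient $Q_\cV$, such that $\cV$ is the kernel of
$\sigma^*\overline\cV\to Q_\cV\otimes\cO_C$.
\item The bundle $\overline\cW$ is pure and rigid, and the natural map
$\Hom(\overline\cV{}',\overline\cV)\to\Hom(U_{\cV'},Q_\cV)$ is surjective.
\item $\chi(\cV',\cV)=\chi(\overline\cV{}',\overline\cV)-u(\cV')\,q(\cV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u(\cV)$ and $q=q(\cV)$. Let $\cG$ be the kernel of the projection
$\cV(C)\to\cO_C(-1)^u$. Then $\cG|_C$ is an extension of $\cO^q$ by $\cO^u$, so it
is trivial. A bundle which is trivial on $C$ is a pullback from $Y$ \cite{Sc}.
Hence $\cG=\sigma^*\overline\cV$. Since $\cG/\cV\cong\cO_C^q$, we get (1).

The image of $\cV$ in $\sigma^*\overline\cV|_C$ is $U_\cV\otimes\cO_C$. So a map
$\cV'\to\cV$ defined near $C$ induces a map $\overline\cV{}'\to\overline\cV$
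near $p$ which sends $U_{\cV'}$ into $U_\cV$. Thus the finite length sheaf
$$
\sHom(\overline\cV{}',\overline\cV)\,/\,\sigma_*\sHom(\cV',\cV)
$$
surjects onto $\Hom(U_{\cV'},Q_\cV)$. By the Leray spectral sequence,
$H^1(\sigma_*\sHom(\cV',\cV))$ is a subspace of $\Ext^1(\cV',\cV)=0$. Both
assertions of (2) follow.

Finally, $[\cV]=[\sigma^*\overline\cV]-q[\cO_C]$ in $K_0(X)$. We have
$\chi(\sigma^*\overline\cV{}',\cO_C)=\rk\cV'$, $\chi(\cO_C,\sigma^*\overline\cV)=0$
and $\chi(\cO_C,\cO_C)=1$. This gives (3).
\end{proof}

Fix a birational morphism $\pi:X\to X_0$ over $\PP^1$ to a Hirzebruch surface, and
factor it as
$$
X=X_n\to X_{n-1}\to\cdots\to X_0 .
$$
Here $\sigma_j:X_j\to X_{j-1}$ is the blowup of a point $p_j$, with exceptional
curve $C_j\subset X_j$. Let $E_j$ be the total transform of $C_j$ on $X$. A
\emph{chain} of length $h$ is a set of $h$ centers which, after reordering the
blowups, become $p_1,\dots,p_h$ with $p_{j+1}\in C_j$ for $j<h$. For each $j$, the
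centers $p_i$ with $E_i\ge E_j$ form a chain.

Let $\cW$ be a pure rigid bundle on $X$. For a summand $\cV$, let $\cV^{(j)}$ be
the double dual of its direct image on $X_j$. Twisting $\cV^{(j)}$ by a multiple of
$C_j$ does not change $\cV^{(j-1)}$. So by Lemmas \ref{balanced} and
\ref{descent}, every $\cW^{(j)}$ is pure and rigid. Let $a_j$ be the least degree of a
summand of $\cW^{(j)}|_{C_j}$, and write
$$
\cV^{(j)}|_{C_j}\cong\cO(a_j)^{\,u_j(\cV)}\oplus\cO(a_j+1)^{\,q_j(\cV)} .
$$

\begin{defn}
The center $p_j$ is \emph{active} for $\cW$ if $q_j(\cW)>0$.
\end{defn}

This does not depend on the order of the blowups. Indeed, reordering does not
change $X_j$ or $\cW^{(j)}$ near $C_j$.

\begin{lemma}\label{active}
Let $\cW=\bigoplus_\alpha\cV_\alpha$ be a pure rigid bundle with
$\rk\cV_\alpha\le r$ for all $\alpha$. Then a chain contains at most $2r$ active
centers.
\end{lemma}

\begin{proof}
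Let $p_1,\dots,p_h$ be the chain. Replacing $\cW$ by $\cW^{(h)}$, we may assume
that $X=X_h$. Let $\cV,\cV'$ be among the $\cV_\alpha$. Say that $\cV'$
\emph{spans} $\cV$ at $p_j$ if the evaluation map
$$
\Hom(\cV'^{(j-1)},\cV^{(j-1)})\otimes\cV'^{(j-1)}\to\cV^{(j-1)}
$$
is surjective at $p_j$. We claim the following.
\begin{enumerate}
\item[(a)] If $u_j(\cV')>0$ and $u_j(\cV)=0$, then $\cV'$ spans $\cV$ at $p_j$.
\item[(b)] If $\cV'$ spans $\cV$ at $p_{j+1}$ and $u_j(\cV')=0$, then
$u_j(\cV)=0$.
\item[(c)] If $\cV'$ spans $\cV$ at $p_{j+1}$, then it does so at $p_j$.
\end{enumerate}
To prove them, apply Lemma \ref{descent} to $\cW^{(j)}(a_jC_j)$. Part (2) of that
lemma gives (a). Now suppose that $\cV'$ spans $\cV$ at $p_{j+1}$. The surjections
$\cV^{(j)}(a_jC_j)\to U_\cV\otimes\cO_{C_j}$ are compatible with homomorphisms,
and $p_{j+1}\in C_j$. So the images of $U_{\cV'}$ under the maps
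$\cV'^{(j-1)}\to\cV^{(j-1)}$ span a space containing $U_\cV$. This proves (b). If
$u_j(\cV')>0$, this space also surjects onto $Q_\cV$ by Lemma \ref{descent}(2),
so (c) holds. If $u_j(\cV')=0$, then $u_j(\cV)=0$ by (b). In that case the
evaluation map on $X_j$ is a twist of the pullback of the one on $X_{j-1}$, and
(c) holds again.

By (a), (b) and (c), there are no indices $i<j$ with
$$
u_j(\cV')>0=u_j(\cV)\qquad\text{and}\qquad u_i(\cV)>0=u_i(\cV').
$$
So the nonempty sets $\{\alpha\mid u_j(\cV_\alpha)>0\}$, for $1\le j\le h$, are
totally ordered by inclusion. Hence one summand $\cV'$ has $u_j(\cV')>0$ for all
$j$. The same argument for $\cW^\vee$ gives a summand $\cV$ with $q_j(\cV)>0$
for every active $p_j$.

Let $s$ and $s'$ be the ranks of $\cV$ and $\cV'$. By Lemma \ref{balanced},
$$
\chi(\cV'^{(0)},\cV^{(0)})+\chi(\cV^{(0)},\cV'^{(0)})=2ss' .
$$
Since $\cW$ is rigid, $\chi(\cV',\cV)$ and $\chi(\cV,\cV')$ are nonnegative. So
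Lemma \ref{descent}(3) gives
$$
\sum_{j=1}^h\bigl(u_j(\cV')q_j(\cV)+u_j(\cV)q_j(\cV')\bigr)\le 2ss' .
$$
Suppose $p_j$ is active. If $q_j(\cV')=0$, the $j$-th term is at least
$u_j(\cV')=s'$. Otherwise it is at least $q_j(\cV)+u_j(\cV)=s$. So the number of
active centers is at most $2ss'/\min(s,s')\le 2r$.
\end{proof}

Given a chain $p_1,\dots,p_h$, consider the surjective homomorphism
$$
\kappa:K_0(X)\to\ZZ^{h+2},\qquad
\kappa=(\rk,\ c_1\cdot F,\ c_1\cdot E_1,\ \dots,\ c_1\cdot E_h).
$$

\begin{corollary}\label{span}
Let $\cE$ be a rigid bundle with $D$ fiber degrees, whose indecomposable
summands have rank at most $r$. Then the images of these summands under $\kappa$
span a space of dimension at most $D(2r+1)$. In particular, if $\cE$ is tilting
then $h+2\le D(2r+1)$.
\end{corollary}

\begin{proof}
Fix $d$. By Lemma \ref{mukai}, the bundle $\cW=\cE_d$ is pure and rigid. It is
the sum of the bundles $\cV=\cG_d$, where $\cG$ runs over the indecomposable
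summands of $\cE$. Since $c_1(\cV^{(j)})$ is the direct image of $c_1(\cV)$,
$$
\kappa(\cV)=\rk\cV\cdot(1,d,a_1,\dots,a_h)+(0,0,q_1(\cV),\dots,q_h(\cV)).
$$
By Lemma \ref{active}, these vectors lie in a space of dimension at most $2r+1$.
Finally, $\kappa(\cG)=\sum_d\kappa(\cG_d)$.
\end{proof}

The next two lemmas will be used to bound $D$.

\begin{lemma}\label{sandwich}
Let $\cW$ be as in Lemma \ref{active}. Suppose that $f$ has at most two singular
fibers, and put $c=4r+1$. Then there is a line bundle $L$ such that every direct
summand $\cV$ of $\cW$ admits injective maps of sheaves
$$
L(-cF)^{\oplus\rk\cV}\to\cV\to L^{\oplus\rk\cV}.
$$
\end{lemma}

\begin{proof}
Let $B=\sum_ja_jE_j$, and let $B'$ be the sum of the $E_j$ with $p_j$ active.
Repeated use of Lemma \ref{descent}(1) gives
$$
\pi^*\cV^{(0)}(-B-B')\subset\cV\subset\pi^*\cV^{(0)}(-B).
$$
The divisors $E_j$ containing a given curve come from one chain, and each of them
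is at most the fiber containing it. So by Lemma \ref{active}, $B'$ is at most
$2r$ times the sum of the singular fibers. By Lemma \ref{balanced}, there is a
line bundle $L_0$ such that every $\cV^{(0)}$ is a sum of copies of $L_0$ and
$L_0(-F)$. Take $L=\pi^*L_0(-B)$.
\end{proof}

\begin{lemma}\label{monotone}
Let $\cE$ be a rigid bundle, and put $r_d=\rk\cE_d$.
\begin{enumerate}
\item If $d<e$ are consecutive fiber degrees, then
$h^1(\sHom(\cE_d,\cE_e))\le r_d^2+r_e^2$.
\item Let $Z$ be an effective divisor with $Z\cdot F\le1$ and $\chi(\cO_Z)=1$.
Then for any fiber degrees $d\le e$,
$$
\bigl(\mu(\cE_e)-\mu(\cE_d)\bigr)\cdot Z\ge-3\rk\cE .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $\End(\cE_d)$ embeds in $\End(\cE_d^{(0)})$, which has dimension
$r_d^2$ by Lemma \ref{balanced}. So (1) follows from Lemma \ref{mukai}.

Let $d<e$ be consecutive, and put $\cH=\sHom(\cE_d,\cE_e)$. By \eqref{ext2} we have
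$H^2(\cH(-Z))=0$, so $h^1(\cH|_Z)\le h^1(\cH)$. Therefore
$$
r_dr_e\bigl(\mu(\cH)\cdot Z+1\bigr)=\chi(\cH|_Z)\ge-r_d^2-r_e^2 .
$$
Hence $\mu(\cH)\cdot Z\ge-1-r_d-r_e$. Summing over consecutive pairs gives (2).
\end{proof}

\section{Universal extensions}\label{secext}

We keep the notation $\pi:X\to X_0$ and $E_1,\dots,E_n$. Fix an integer $m$ with
$0\le m\le n$, and a line bundle $H_0$ on $X_0$ of degree one on the fibers. Put
$G=\pi^*H_0(-E_1-\dots-E_m)$. Following \cite{HP2}, consider the two rows of line
bundles
\begin{equation}\label{rows}
\begin{array}{lll}
\cO, & \cO(E_n),\ \dots,\ \cO(E_{m+1}), & \cO(F);\\[2pt]
G, & G(E_m),\ \dots,\ G(E_1), & G(F).
\end{array}
\end{equation}
If $L$ is in the first row and $L'$ is in the second, then
\begin{equation}\label{diff}
L^{-1}\otimes L'=\pi^*H_0\Bigl(eF-\sum_{j\in J}E_j\Bigr)
\end{equation}
for some integer $e$ and some subset $J\subset\{1,\dots,n\}$.

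\begin{lemma}\label{collection}
Assume that $R^1f_*$ vanishes on the bundles \eqref{diff}. After twisting $H_0$ by
a large multiple of $F$, the following hold.
\begin{enumerate}
\item The only nonzero higher $\Ext$ groups among the bundles \eqref{rows} are
$\Ext^1(\cO(E_i),\cO(E_l))$ and $\Ext^1(G(E_i),G(E_l))$ with $E_i<E_l$. These have
dimension one.
\item The bundles \eqref{rows} generate $D^b(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After the twist, the bundles \eqref{diff} have no higher cohomology. Contracting
one curve at a time gives $R\pi_*\cO(\sum_{j\in J}E_j)=\cO$. So their duals have no
cohomology at all.

Within a row, $\Ext^2$ vanishes by \eqref{ext2}. The classes $0$, $E_i$, $F-E_i$
and $F$ have $h^0=\chi$, equal to $1,1,1$ and $2$ respectively. The classes $-E_i$,
$E_i-F$ and $-F$ have $h^0=\chi=0$. For $i\ne l$, the class $E_l-E_i$ has
$\chi=0$. It has $h^0=1$ if $E_i<E_l$, and $h^0=0$ otherwise. This proves (1).

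By Orlov's blowup formula \cite{Or}, $D^b(X)$ is generated by the pullback of
$D^b(X_m)$ and the cones of the maps $\cO\to\cO(E_i)$ with $i>m$. So for (2) we
may assume that $m=n$. Twist \eqref{rows} by $G^{-1}$. The category generated
then contains the cones of all the maps $\cO\to\cO(E_i)$, and these generate the
kernel of $R\pi_*$. It also contains $\cO$, $\cO(F)$, $G^{-1}$ and $G^{-1}(F)$,
and hence the pullbacks of their direct images $\cO$, $\cO(F)$, $H_0^{-1}$ and
$H_0^{-1}(F)$. These four bundles generate $D^b(X_0)$.
\end{proof}

We now remove the $\Ext^1$ groups as in \cite{HP3}. Fix $i>m$ and start with
$\cP=\cO(E_i)$. For $l=i-1,i-2,\dots,m+1$ in turn, replace $\cP$ by the universal
extension $\cP'$ in
\begin{equation}\label{univ}
0\to\Ext^1(\cP,\cO(E_l))^*\otimes\cO(E_l)\to\cP'\to\cP\to0 .
\end{equation}
Call the result $\cP_i$. The step \eqref{univ} makes $\Ext^1(\cP',\cO(E_l))$ zero.
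Since $\Ext^1(\cO(E_j),\cO(E_l))=0$ for $j\le l$, we get
$\Ext^1(\cP_i,\cO(E_l))=0$ for every $l>m$. Moreover $\cP_i$ is filtered by one
copy of $\cO(E_i)$ and copies of the $\cO(E_l)$ with $m<l<i$. Define $\cP_i$ for
$i\le m$ in the same way, using $l=i-1,\dots,1$. Under the hypothesis of Lemma
\ref{collection}, it follows that
\begin{equation}\label{tilt}
\cO\oplus\cO(F)\oplus\bigoplus_{i>m}\cP_i\ \oplus\ G\oplus G(F)\oplus
\bigoplus_{i\le m}G\otimes\cP_i
\end{equation}
is a tilting bundle.

\begin{corollary}\label{upper}
Every smooth projective rational surface has $\tau(X)\le2^{\rho(X)}$.
\end{corollary}

\begin{proof}
We have $\tau(\PP^2)=1$, and every other rational surface has a ruling. Take $m=0$.
Then $J$ has at most one element in \eqref{diff}. So the derived direct image of
\eqref{diff} on $X_0$ is $H_0(eF)$ or its product with the ideal of a point, and
$R^1f_*$ vanishes. By Lemma \ref{collection}(1), each step \eqref{univ} at most
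doubles the rank. There are at most $n=\rho(X)-2$ steps.
\end{proof}

\section{Toric surfaces of bounded tilting rank}\label{sectoric}

Let $X$ be a smooth projective toric surface, defined by a fan in the lattice $N$.
We refer to \cite{Fu} for toric geometry. We identify a ray with its primitive
generator $u$, and write $D_u$ for the corresponding divisor.

Let $v\in N$ be primitive. Any toric blowup of $X$ whose fan contains $v$ and $-v$
has a ruling $f_v$, induced by $N\to N/\ZZ v$. It has at most two singular fibers.
Its general fiber is the closure of a coset of the one-parameter subgroup $v$. The
class $F_v$ of a fiber satisfies
\begin{equation}\label{fiber}
F_v\sim\sum_u\max(0,\det(v,u))\,D_u,\qquad F_v\cdot F_{v'}=|\det(v,v')| .
\end{equation}
Given a vector bundle $\cT$ on $X$, let $\delta(v)$ be the difference between the
largest and the smallest fiber degree of its pullback, with respect to $f_v$. This
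does not depend on the blowup.

For an invariant divisor $L=\sum l_uD_u$, let $P(L)$ be the convex hull of the
lattice points $m$ with $\langle m,u\rangle+l_u\ge0$ for all rays $u$. These
points index a basis of $H^0(L)$. For a nonempty polygon $P$, let
$w_P(u)=\max_Pu-\min_Pu$ be its width in the direction $u$. This is a seminorm
in $u$.

The following lemma is an analogue for bundles of Khinchin's flatness theorem for
convex bodies without lattice points.

\begin{lemma}\label{flat}
There is an absolute constant $A_0$ with the following property. Let $\cT$ be a
partial tilting bundle on $X$ whose indecomposable summands have rank at most
$r$. Then $\delta(v)\le A_0r^2$ for some primitive $v\in N$.
\end{lemma}

\begin{proof}
All implied constants below are absolute. Choose coordinates on $N$ so that
$(1,0)$ minimizes $\delta$ among all primitive vectors, and $(0,1)$ minimizes it
among the vectors $(x,1)$. Put $\delta_0=\delta(1,0)$ and $\delta_1=\delta(0,1)$.
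Then
\begin{equation}\label{reduced}
\delta_0\le\delta_1\le\delta(\pm1,1).
\end{equation}
We may assume that $\delta_0>0$. Let $\Omega=\{(1,0),(0,1),(1,1),(-1,1)\}$.
Pullback to a blowup preserves the hypotheses, so we may assume that the fan
contains $\pm u$ for all $u\in\Omega$. We use section \ref{secpure} for the
ruling $f=f_{(1,0)}$. Put $H=\sum_{u\in\Omega}F_u$. For $u\in\Omega$ we have
$F\cdot F_u\le1$ and $H\cdot F_u\le4$. Let $\Gamma_u$ be a general fiber of $f_u$.

For each fiber degree $d$ of $\cT$, apply Lemma \ref{sandwich} to $\cT_d$. Represent
the resulting line bundle by an invariant divisor $L_d$, and put $c=4r+1$. Let
$d_-$ and $d_+$ be the smallest and largest fiber degrees, and put
$L=L_{d_+}-L_{d_-}$.

\smallskip
\emph{Step 1. For $u\in\Omega$ we have $L\cdot F_u=\delta(u)+O(r)$.}

By Lemma \ref{sandwich}, the summands of $\cT_d|_{\Gamma_u}$ have degrees in the
interval
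\begin{equation}\label{interval}
[\,L_d\cdot F_u-c,\ L_d\cdot F_u\,].
\end{equation}
Any two fiber degrees $d\le e$ occur in a direct summand of $\cT$ of rank at most
$2r$. Apply Lemma \ref{monotone}(2) to this summand, with $Z=\Gamma_u$. Together with
\eqref{interval}, it gives $(L_e-L_d)\cdot F_u\ge-6r-c$. So all the intervals
\eqref{interval} lie between $L_{d_-}\cdot F_u-O(r)$ and
$L_{d_+}\cdot F_u+O(r)$. The same is then true of the degrees of the summands of
$\cT|_{\Gamma_u}$. Hence $\delta(u)\le L\cdot F_u+O(r)$. On the other hand,
$\cT_{d_+}$ is a subbundle of $\cT$ and $\cT_{d_-}$ is a quotient, so
$\delta(u)\ge L\cdot F_u-c$.

\smallskip
\emph{Step 2. There is a positive integer $a=O(r^2)$ such that $P=P(L+aH)$ is
nonempty and $w_P(u)=\delta(u)+O(r^2)$ for $u\in\Omega$.}

Let $\cE$ be a summand of $\cT$ of rank at most $2r$ whose fiber degrees
$d_0<\dots<d_k$ begin with $d_-$ and end with $d_+$. For $1\le i\le k$ put
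\begin{gather*}
\cH_i=\sHom(\cE_{d_{i-1}},\cE_{d_i}),\qquad
b_i=(\rk\cE_{d_{i-1}})^2+(\rk\cE_{d_i})^2+1,\\
\Lambda_i=L_{d_i}-L_{d_{i-1}}+(b_i+c)H .
\end{gather*}
Fix $u\in\Omega$. By Lemma \ref{monotone}(1), the bundle $(f_u)_*\cH_i$ on $\PP^1$
has $h^1<b_i$. So its twist by $\cO(b_i)$ is globally generated. Therefore the
restriction map
$$
H^0(X,\cH_i(b_iF_u))\to H^0(\Gamma_u,\cH_i|_{\Gamma_u})
$$
is surjective. Its target has dimension at least
$\rk\cH_i\cdot(\mu(\cH_i)\cdot F_u+1)$. Lemma \ref{sandwich} gives an injection
$\cH_i(b_iF_u)\to\cO(\Lambda_i)^{\oplus\rk\cH_i}$, and it stays injective on
$\Gamma_u$. So the image of $H^0(X,\Lambda_i)$ in $H^0(\Gamma_u,\Lambda_i)$ has
dimension at least $\mu(\cH_i)\cdot F_u+1$.

Taking $u=(1,0)$ shows that $P(\Lambda_i)$ is nonempty. Two characters with the
same value on $u$ are proportional on $\Gamma_u$. Hence
$w_{P(\Lambda_i)}(u)\ge\mu(\cH_i)\cdot F_u$ for all $u\in\Omega$. Put
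$a=\sum_i(b_i+c)$. Then $P$ contains the Minkowski sum of the $P(\Lambda_i)$. Using
\eqref{interval}, we get
$$
w_P(u)\ge\bigl(\mu(\cE_{d_+})-\mu(\cE_{d_-})\bigr)\cdot F_u\ge L\cdot F_u-c .
$$
Also $w_P(u)\le(L+aH)\cdot F_u$, since the right side is the sum of the
coefficients of $D_u$ and $D_{-u}$. Now apply Step 1.

\smallskip
\emph{Step 3. The polygon $P$ is wide in every direction.}

Write $w=w_P$ and $\|(x,y)\|=|x|+|y|$. Choose $\epsilon=O(r^2)$ with
$|w(u)-\delta(u)|\le\epsilon$ for $u\in\Omega$. Let $x$ be real. If $|x|\le1$,
compare $x$ with a nearest integer and use \eqref{reduced} to get
$$
w(x,1)\ge\delta_1-\epsilon-\tfrac12(\delta_0+\epsilon)\ge\tfrac12\delta_1-2\epsilon .
$$
If $|x|\ge1$, then convexity and \eqref{reduced} give
$w(x,1)\ge\delta_1-\epsilon-2\epsilon|x|$. By homogeneity,
$$
w(x,y)\ge\tfrac12\delta_1|y|-2\epsilon\|(x,y)\|
$$
for all $(x,y)$. The triangle inequality also gives
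$$
w(x,y)\ge\delta_0|x|-\delta_1|y|-\epsilon\|(x,y)\| .
$$
Adding four times the former inequality to the latter, we obtain
\begin{equation}\label{wide}
w(u)\ge\tfrac15(\delta_0-9\epsilon)\|u\|\qquad\text{for all }u .
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}

Suppose that $\delta_0\ge9\epsilon+45(a+c+1)$. The centroid $z$ of a plane convex
body $P$ satisfies $\langle z,u\rangle-\min_Pu\ge w_P(u)/3$ for all $u$
\cite{BF}. Let $m$ be a lattice point whose coordinates are within $1/2$ of those
of $z$. By \eqref{wide}, the corresponding rational section of $L+aH$ vanishes
along every $D_u$ to order at least
$$
\tfrac13w(u)-\tfrac12\|u\|\ge\bigl(3(a+c)+1\bigr)\|u\| .
$$
By \eqref{fiber}, the class $H$ has an invariant representative with
coefficients at most $3\|u\|$. Also $-K\sim\sum D_u$. It follows that $L-cH+K$ has
a nonzero section, and so does $L-cF+K$. With Lemma \ref{sandwich} we get a nonzero
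composition
$$
\cT\to\cT_{d_-}\to\cO(L_{d_-})\to\cO(L_{d_+}-cF+K)\to\cT_{d_+}(K)\to\cT(K).
$$
By Serre duality this contradicts $\Ext^2(\cT,\cT)=0$. So $\delta_0=O(r^2)$.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $A$ such that every smooth projective toric surface
$X$ satisfies
$$
\rho(X)\le2^{A\,\tau(X)^3}\qquad\text{and}\qquad\tau(X)\le2^{\rho(X)} .
$$
In particular, the tilting rank is bounded on a collection of such surfaces if
and only if the Picard number is bounded on it.
\end{theorem}

\begin{proof}
The second inequality is Corollary \ref{upper}. Let $\cT$ be a tilting bundle on
$X$ with indecomposable summands of rank at most $r=\tau(X)$. By Lemma
\ref{flat}, there are coordinates on $N$ with $\delta(1,0)\le A_0r^2$. Let
$X'\to X$ be a toric blowup whose fan contains $(\pm1,0)$ and $(0,\pm1)$. Then $X'$
is obtained from $X_0=\PP^1\times\PP^1$ by successively blowing up fixed points.
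The pullback of $\cT$ to $X'$ is rigid, and it has $D\le A_0r^2+1$ fiber degrees
with respect to $f_{(1,0)}$. Put $B=D(2r+1)+3$.

Each center of $X'\to X_0$ corresponds to a cone generated by a basis
$\alpha,\beta$ of $N$, and its blowup creates the ray $\alpha+\beta$. Chains
correspond to nested sequences of such cones.

We claim that a chain creates at most $B$ rays of $X$. Suppose it creates $t$ of
them. Let $X_h$ be the blowup of $X_0$ along this chain alone. Pull the $t$
corresponding divisors back from $X$ to $X'$, and push them forward to $X_h$. The
resulting invariant divisors are linearly independent, because their coefficients
at these $t$ rays form an identity matrix. The invariant principal divisors form
a group of rank two. So the image of $\Pic(X)$ in $\Pic(X_h)/\ZZ F$ has rank at
least $t-3$. A class in this quotient is determined by its intersection numbers
with $F,E_1,\dots,E_h$. The first Chern classes of the summands of $\cT$
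generate $\Pic(X)$. So Corollary \ref{span}, applied on $X'$, gives
$t-3\le D(2r+1)$. This proves the claim.

Now let $\Sigma$ be a nonempty set of consecutive rays of $X$ inside an open
quadrant. Among the cones corresponding to centers, let
$\langle\alpha,\beta\rangle$ be the smallest one whose interior contains $\Sigma$.
Then $\alpha+\beta\in\Sigma$. For otherwise $\alpha+\beta$ separates two
consecutive members of $\Sigma$. These have the form $x\alpha+y\beta$ and
$x'\alpha+y'\beta$ with $x>y\ge1$ and $y'>x'\ge1$. Then $xy'-x'y\ge3$, which
contradicts the smoothness of $X$.

Removing $\alpha+\beta$ from $\Sigma$ leaves at most two sets of consecutive rays,
one inside each half of the cone. By induction, if $\Sigma$ has at least $2^k$
members, then some chain creates at least $k+1$ of them. By the claim, each open
quadrant contains fewer than $2^B$ rays of $X$. So $\rho(X)<2^{B+2}$, and
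$B=O(r^3)$.
\end{proof}

\section{Surfaces with a very negative section}\label{secneg}

If a ruling has a very negative section, then the number of fiber degrees can be
bounded by two. This leads to sharp results. Let $\mathbb F_b$ be the Hirzebruch
surface with a section $S$ of self-intersection $-b$.

\begin{theorem}\label{neg}
Let $X$ be obtained from $\mathbb F_b$ by $n\ge1$ successive blowups of points,
none of which lies over $S$. Suppose that $b\ge3n^3$, and that the centers contain a
chain of length $h$. Then $\tau(X)\ge h/4$.
\end{theorem}

\begin{proof}
Let $\cT$ be a tilting bundle with indecomposable summands of rank at most $r$, and
suppose that $4r<h$. By Corollary \ref{span}, $\cT$ has at least three fiber degrees.
So it has a summand $\cE$ of rank at most $2r$ whose extreme fiber degrees differ
by some $\delta\ge2$. Let $\cA\subset\cE$ be the graded piece of largest fiber
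degree, and let $\cB$ be the one of smallest fiber degree. Put
$M=\mu(\cA)-\mu(\cB)$.

We have $\Hom(\cA,\cB)=0$. Also $\Ext^2(\cA,\cB)$ is dual to
$\Hom(\cB,\cA(K))$, which is a subspace of $\Hom(\cE,\cE(K))=0$. Hence
$\chi(\cA,\cB)\le0$. By Riemann--Roch,
$$
\frac{2\chi(\cA,\cB)}{\rk\cA\,\rk\cB}=M\cdot(M+K)+
\frac{\chi(\cA,\cA)}{(\rk\cA)^2}+\frac{\chi(\cB,\cB)}{(\rk\cB)^2}.
$$
Since $\cA$ and $\cB$ are rigid, it follows that $M\cdot(M+K)<0$. Write
$$
M=\delta(S+bF)+sF-\sum_jm_jE_j .
$$
Then the inequality becomes
\begin{equation}\label{rr}
b\,\delta(\delta-1)<-2s(\delta-1)+2\delta+\sum_jm_j(m_j-1).
\end{equation}
Apply Lemma \ref{monotone}(2) with $Z$ equal to $S$, to $E_j$, and to the
effective divisor of class $F-E_j$. This gives
$$
s\ge-6r,\qquad -6r\le m_j\le\delta+6r .
$$
So $m_j(m_j-1)\le(\delta+6r)^2\le16r^2\delta^2\le32r^2\delta(\delta-1)$. Dividing
\eqref{rr} by $\delta(\delta-1)$, we obtain
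$$
b<6r+2+32nr^2\le40nr^2 .
$$
But $4r<h\le n$, so $b<3n^3$. This is a contradiction.
\end{proof}

For $n\ge1$ and $b\ge0$, let $X_{n,b}$ be the toric surface with rays
$$
(1,0),\quad(n,1),\ (n-1,1),\ \dots,\ (0,1),\quad(-1,0),\quad(b-n,-1).
$$
The rays $(1,0)$, $(n,1)$, $(-1,0)$ and $(b-n,-1)$ define $\mathbb F_b$, with
$S=D_{(1,0)}$. The other rays are created by a chain of $n$ blowups away from $S$.

\begin{theorem}\label{exact}
If $b\ge3n^3$, then $\tau(X_{n,b})=\lceil n/4\rceil$.
\end{theorem}

\begin{proof}
Put $r=\lceil n/4\rceil$. Theorem \ref{neg} gives $\tau(X_{n,b})\ge r$. We show that a
suitable bundle \eqref{tilt} attains this bound.

The only singular fiber of $f_{(1,0)}$ is the reduced curve
$\Phi=B_0+\dots+B_n$, where $B_j=D_{(j,1)}$. Let $k=\lfloor n/2\rfloor$, and let
$\pi:X_{n,b}\to X_0$ contract all components of $\Phi$ except $B_k$. The divisors $E_i$
then form the two nested families
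$$
B_0+\dots+B_j\quad(j<k),\qquad B_j+\dots+B_n\quad(j>k).
$$
Each family has at most $2r$ members. Order the blowups, and choose $m$, so that
$E_1,\dots,E_m$ consist of the $r$ largest members of each family, or of the whole
family if it has fewer members. Then each row of \eqref{rows} involves at most $r$
members of each family.

We check the hypothesis of Lemma \ref{collection}. A line bundle $L$ of the form
\eqref{diff} has degree $1$ on $\Phi$, and degree $0$ or $1$ on each $E_i$ and each
$\Phi-E_i$. A connected subcurve $Z\subset\Phi$ is obtained by removing at most two
such pieces, so $\deg L|_Z\ge-1$. Suppose that $H^1(L|_\Phi)\ne0$. Then
$\omega_\Phi\otimes L^{-1}$ has a nonzero section. On a connected component $Z$ of
its support, this is a section of $\omega_Z\otimes L^{-1}$ with finitely many
zeros. Hence $\deg L|_Z\le-2$, a contradiction. So $R^1f_*L=0$, and \eqref{tilt} is
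a tilting bundle.

It remains to show that $\rk\cP_i\le r$. By Lemma \ref{collection}(1), only members
of the same family and the same row as $E_i$ enter into $\cP_i$. Write them as
$E_i=G_1<G_2<\dots<G_s$, where $s\le r$. Let $\cG_j$ be the bundle reached after the
step \eqref{univ} for $G_j$. Thus $\cG_1=\cO(G_1)$ and $\cG_s=\cP_i$. It is enough
to show that
\begin{equation}\label{one}
\dim\Ext^1(\cG_j,\cO(G_l))\le1\qquad\text{for }l>j,
\end{equation}
since then each step increases the rank by at most one.

For $j=1$ this is Lemma \ref{collection}(1). Assume it for $j$, and let $l>j+1$. The
curve $Z=G_l-G_{j+1}$ is disjoint from $G_1,\dots,G_j$. The bundle $\cO_Z(G_l)$ has
degree $-1$ on one component of $Z$ and degree $0$ on the others, so it has no
cohomology. Hence $\Ext^*(\cG_j,\cO_Z(G_l))=0$. So the inclusion
$\cO(G_{j+1})\to\cO(G_l)$ induces an isomorphism on $\Ext^1(\cG_j,-)$. By
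universality, the map
$$
\Ext^1(\cG_j,\cO(G_l))\to\Ext^1(\cG_{j+1},\cO(G_l))
$$
is therefore zero. The kernel of $\cG_{j+1}\to\cG_j$ is zero or $\cO(G_{j+1})$, by
\eqref{one} for $j$. Thus $\Ext^1(\cG_{j+1},\cO(G_l))$ embeds in the
one-dimensional space $\Ext^1(\cO(G_{j+1}),\cO(G_l))$. This proves \eqref{one} for
$j+1$.
\end{proof}

\begin{corollary}
Every positive integer is the tilting rank of a smooth projective toric surface.
For each $r\ge1$, there is such a surface of Picard number $4r+3$ on which every
tilting bundle has an indecomposable summand of rank greater than $r$.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem \ref{exact}. For the second, take
$n=4r+1$.
\end{proof}

\begin{remark}
We do not expect the bounds in Theorem \ref{main} to be sharp. By Theorem
\ref{exact} and Corollary \ref{upper}, the largest tilting rank of a toric surface
of Picard number $\rho$ grows at least linearly and at most exponentially in
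$\rho$. We do not know its order of growth.
\end{remark}

\end{document}
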